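\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\Hk}{\mathcal S}

\begin{document}

\title[Dehn surgeries on tunnel number one knots]
{Dehn surgeries on tunnel number one knots in lens spaces
which yield non-prime $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Surgery on one component of a $2$-bridge link turns the other component into a knot in a lens space. (We count $S^3$ and $S^1\times S^2$ as lens spaces.) In this language, the classification of reducible surgeries on $2$-bridge links by H.~Goda, C.~Hayashi and H.-J.~Song gives the following.

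\begin{theorem}\label{thm:GHS}
{\rm (\cite{GHS})}
Let $K$ be obtained in this way from a non-torus $2$-bridge link by a non-trivial surgery. If a non-trivial surgery on $K$ is reducible, then $K$ is a torus knot, a cable of a torus knot or, up to mirror image, one hyperbolic knot coming from the Whitehead link.
\end{theorem}

For other exceptional surgeries on $2$-bridge links, see \cite{I} and \cite{IJM}.

The knots in Theorem \ref{thm:GHS} are special $(1,1)$-knots, and $(1,1)$-knots have tunnel number at most one. K.~Baker \cite{Ba} placed the hyperbolic example in an infinite family. Let $F$ be a once-punctured torus, and $\tau_1,\tau_2$ the Dehn twists along two curves in $F$ which meet once. Up to orientation, the open book with monodromy $\tau_1^r\tau_2^s$ is $L(r,1)\#L(s,1)$. Baker's knot $K^{p,q}_{r,s}$ is the curve of slope $(p,q)$ on a page. Surgery on it along the page framing yields a lens space.

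Baker conjectured that the duals of these knots are the only hyperbolic knots in lens spaces with a non-prime surgery. F.~Gainullin \cite{Ga} found a counterexample. We show that the conjecture is nevertheless true for all knots of tunnel number one.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot of tunnel number one in a lens space. A Dehn surgery on $K$ yields a non-prime manifold if and only if the dual knot is $K^{p,q}_{r,s}\subset L(r,1)\#L(s,1)$ with $r,s\ne\pm1$, and the meridian of $K$ is its page framing. In this case $K$ is a $(1,1)$-knot.
\end{theorem}

Non-hyperbolic knots were already treated by Baker; see Theorem \ref{thm:Baker}.

A curve on the boundary of a genus two handlebody is {\it primitive} if it meets the boundary of some disc exactly once. A curve on a genus two Heegaard surface is {\it doubly primitive} if it is primitive on both sides. The doubly primitive knots are the duals of the integral surgeries on $(1,1)$-knots (\cite{Be1}, \cite{Ba}). Baker asked for the classification of these knots in non-prime manifolds, and conjectured that the hyperbolic ones are among the $K^{p,q}_{r,s}$. The next theorem settles both.

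\begin{theorem}\label{thm:DP}
Let $c$ be a doubly primitive curve on a genus two Heegaard surface $\Sigma$ of a non-prime manifold. Then one of the following holds.
\begin{enumerate}
\item Some essential separating sphere meets $\Sigma$ in a single circle, and meets $c$ in at most two points.
\item The curve $c$ is $K^{p,q}_{r,s}$ for some $r,s\ne\pm1$, lying on a page contained in $\Sigma$.
\end{enumerate}
\end{theorem}

The curves in (1) are listed at the end of Section \ref{sec:DP}. The bound on the tunnel number in Theorem \ref{thm:main} is best possible.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$, there is a hyperbolic knot of tunnel number two in a lens space which has a surgery yielding $L(3,1)\#L(3k-1,k)$.
\end{theorem}

\begin{remark}
\noindent
\begin{enumerate}
\item The closest earlier results concern manifolds with an $S^1\times S^2$ summand. T.~Li, Y.~Moriah and T.~Pinsky \cite{LMP} proved that a tunnel number one knot in $S^3$ or $(S^1\times S^2)\#L(t,u)$ is doubly primitive if it has irreducible exterior and a non-trivial lens space surgery. J.~Greene, S.~Liang and J.~Luecke \cite{GLL} classified the simple knots with a surgery containing a non-separating sphere, and thereby the doubly primitive knots in $(S^1\times S^2)\#L(t,u)$. These papers also cover the one prime reducible manifold, $S^1\times S^2$. The new case in Theorems \ref{thm:main} and \ref{thm:DP} is that of two summands with finite fundamental groups. Our proofs treat all the non-prime cases together, and use neither paper.
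\item Theorem \ref{thm:main} applies to every two-component link of tunnel number one, as soon as the surgery on one component gives a lens space. In particular, it applies to all surgeries on such links with an unknotted component.
\item Gainullin's example has the same summands as the case $k=2$ of Theorem \ref{thm:sharp}, up to orientations. He also mentions further examples of Baker in \cite{Ga}. We do not classify knots of larger tunnel number. That problem contains the cabling conjecture for $S^3$.
\end{enumerate}
\end{remark}

As in \cite{LMP}, we start from a pair of discs which destabilizes the genus two splitting of the lens space. We then work in the tree of discs of S.~Cho and D.~McCullough \cite{CM}, using a version of J.~Berge's distinguished waves \cite{Be2}. The key is Lemma \ref{lem:min}, which shows that a suitable reducing sphere puts any given curve in an efficient position on one side of the splitting.

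Section \ref{sec:known} collects the results which we quote, and Section \ref{sec:waves} deals with waves. Reducing spheres are studied in Section \ref{sec:Haken}, and Theorem \ref{thm:DP} is deduced in Section \ref{sec:DP}. Sections \ref{sec:tame} and \ref{sec:path} prepare for the proof of necessity in Theorem \ref{thm:main}, which occupies Section \ref{sec:nec}; one calculation is postponed to Appendix A. Sufficiency and Theorem \ref{thm:sharp} are proved in Section \ref{sec:suf}.

\section{A summary of known results}\label{sec:known}

Let $\Sigma$ be a closed orientable surface of genus two. Curves on $\Sigma$ are simple, closed and essential. They are considered up to isotopy, and are placed pairwise in minimal position. A {\it triangle} is a set of three distinct disjoint non-separating curves. It cuts $\Sigma$ into two pairs of pants, each bounded by all three curves.

Let $H$ be a handlebody bounded by $\Sigma$. An {\it $H$-curve} is a curve which bounds a disc in $H$. A {\it system} of $H$ is a pair of distinct disjoint non-separating $H$-curves. An {\it $H$-triangle} is a triangle of $H$-curves. Every triangle which contains a system is an $H$-triangle. A primitive curve is disjoint from some non-separating $H$-curve. We write $H[\gamma]$ for $H$ with a $2$-handle attached along $\gamma$.

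\begin{theorem}\label{thm:tree}
{\rm (\cite{CM})}
Join each system of $H$ to the $H$-triangles which contain it. The resulting graph is a tree. The systems and triangles containing a given curve span a subtree.
\end{theorem}

If a triangle $\Theta$ contains a system $\F$, we say that another system lies {\it beyond} $\Theta$ when $\Theta$ separates it from $\F$ in this tree.

\begin{theorem}\label{thm:split}
{\rm (\cite{Ha}, \cite{Wa}, \cite{BO})}
Let $V\cup_\Sigma W$ be a genus two Heegaard splitting. If the manifold is non-prime, some separating curve is both a $V$-curve and a $W$-curve. If it is a lens space, some $V$-curve is primitive in $W$.
\end{theorem}

\begin{theorem}\label{thm:product}
{\rm (\cite[Theorem 10.2]{He})}
Let $F\subset\Sigma$ be a compact connected subsurface such that $\pi_1(F)\to\pi_1(H)$ is an isomorphism. Then $(H,F)\cong(F\times[0,1],F\times\{0\})$.
\end{theorem}

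In this situation, a curve in $F$ which is non-separating in $\Sigma$ meets some proper arc of $F$ once. Hence it is primitive in $H$.

\begin{theorem}\label{thm:BZ}
{\rm (\cite[Corollary 1.4]{BZ}; see also \cite{GL} for $S^1\times S^2$)}
A non-trivial reducible surgery on a hyperbolic knot in a lens space is integral.
\end{theorem}

\begin{theorem}\label{thm:Sch}
{\rm (\cite{S})}
A knot in a solid torus which has a reducible surgery is contained in a ball or is cabled.
\end{theorem}

\begin{theorem}\label{thm:Baker}
{\rm (\cite{Ba})}
Suppose that a non-hyperbolic knot in a lens space is not contained in a ball, and has a non-prime surgery. Then it is a torus knot, a Klein bottle knot or a cabled knot, and the surgery slope is that of the corresponding essential annulus.
\end{theorem}

\section{Waves and taut systems}\label{sec:waves}

An oriented union of disjoint curves is {\it coherent} with a curve $x$ if all its intersections with $x$ have the same sign. An {\it $x$-wave} of a triangle $\{x,y,z\}$ is an essential arc with both ends on $x$ in one of the two pairs of pants. Surgery of $x$ along it gives $y\cup z$. For a union $\Gamma$ of disjoint curves, set
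\[
e(\Gamma;x\,|\,y,z)=\tfrac12\bigl(|\Gamma\cap x|-|\Gamma\cap y|-|\Gamma\cap z|\bigr).
\]
We write $e(\Gamma)$ when the triangle is understood. If $e(\Gamma)\ge0$, every arc of $\Gamma$ in either pair of pants has an end on $x$, and $e(\Gamma)$ of them are $x$-waves. If $e(\Gamma)<0$, each pair of pants contains exactly $-e(\Gamma)$ arcs with no end on $x$, and these cross the $x$-wave. Therefore
\begin{equation}\label{eq:disj}
\text{if $\Gamma\cap\Gamma'=\emptyset$ and $e(\Gamma)>0$, then $e(\Gamma')\ge0$.}
\end{equation}

\begin{lemma}\label{lem:wave}
Let $x$ be a non-separating curve.
\begin{enumerate}
\item A curve $\gamma$ is not coherent with $x$ if and only if $e(\gamma;x\,|\,y,z)>0$ for some triangle. The pair $\rho_x(\gamma)=\{y,z\}$ is then unique. If $\gamma'$ is disjoint from $\gamma$ and is not coherent with $x$, then $\rho_x(\gamma')=\rho_x(\gamma)$.
\item A non-separating curve other than $x$ which misses $x$ and one $x$-wave of $\{x,y,z\}$ is $y$ or $z$.
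\item If $\gamma$ is coherent with $x$ and $e(\gamma;x\,|\,y,z)=0$, then $x\cup y\cup z$, oriented so that $[x]=[y]+[z]$, is coherent with $\gamma$.
\item If $x$ and $\gamma$ are intersecting $H$-curves, then $\rho_x(\gamma)$ is a system of $H$.
\item Let $\{x,y,z\}$ and $\{x',x,y\}$ be distinct triangles. If $e(\Gamma;x\,|\,y,z)$ is non-negative (resp.\ positive), then so is $e(\Gamma;x'\,|\,x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\Sigma$ along $x$, and shrink the two boundary circles to points $x^\pm$ of a torus. If $\gamma$ is not coherent with $x$, it gives loops at both points. A loop at $x^+$ cannot bound a disc containing $x^-$, because the loops at $x^-$ would then be trivial; similarly with the signs exchanged. So a loop at $x^+$ and a loop at $x^-$ cut the torus into two annuli. Let $y,z$ be their cores. Any further disjoint loop is parallel to one of these two. This proves (1).

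The complement in $\Sigma$ of $x$ and one wave is a pair of pants, which gives (2). In (3), every arc of $\gamma$ in a pair of pants joins $x$ to $y$ or $z$. For (4), surger the disc bounded by $x$ along an outermost subdisc of the disc bounded by $\gamma$. For (5), an $x$-wave of the first triangle misses $y$, and crosses $x'$ at least twice. So it contains an $x'$-wave of the second triangle.
\end{proof}

Let $\F=\{x,y\}$ be a system of $H$. Consider the numbers $e(\Gamma;x\,|\,y,z)$ and $e(\Gamma;y\,|\,x,z)$ for all triangles $\{x,y,z\}$. We say that $\F$ is {\it taut} for $\Gamma$ if they are all negative, and that $\Gamma$ {\it has an $\F$-wave} if one of them is positive. An $H$-curve which meets $\F$ has an $\F$-wave, by an outermost arc argument.

Cutting $\Sigma$ along $\F$ gives a sphere with four holes $x^\pm,y^\pm$. We call the arcs of $\Gamma$ in it {\it edges}. An {\it $x$-edge} joins $x^+$ to $x^-$, a {\it $y$-edge} joins $y^+$ to $y^-$, and a {\it cross edge} joins $x^\pm$ to $y^\pm$. An $x$-wave separates $y^+$ from $y^-$. Hence $\F$ is taut if $\Gamma$ has both an $x$-edge and a $y$-edge. We call $\Gamma$ {\it positive} for $\F$ if it can be oriented so as to be coherent with both $x$ and $y$.

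\begin{lemma}\label{lem:taut}
\noindent
\begin{enumerate}
\item If $\F$ is taut for $\Gamma$, then no curve disjoint from $\Gamma$ has an $\F$-wave, and $\Gamma$ meets every non-separating $H$-curve. In particular, no system is taut for a primitive curve.
\item If $\F$ is not taut for $\Gamma$, and $\Gamma$ has no $\F$-wave, then every component of $\Gamma$ is positive for $\F$.
\item Let $\Gamma$ be positive for $\F$. If there are cross edges, there is a unique triangle $\{x,y,z\}$ such that $z$ misses one of them, and then $z$ misses all of them. No system beyond any other triangle containing $\F$ is taut for $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is (\ref{eq:disj}). So a non-separating $H$-curve disjoint from $\Gamma$ lies in a triangle $\{x,y,z\}$. If it is $z$, the two numbers for this triangle have sum zero. If it is $y$, say, an $x$-wave around one of the isolated holes $y^\pm$ can be drawn disjoint from $\Gamma$. Both contradict tautness.

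(2) We may assume $e(\Gamma;x\,|\,y,z)=0$, where $z$ separates $x^+\cup y^-$ from $x^-\cup y^+$. Then the edges at $y^\mp$ end at $x^\pm$, and all the other edges are $x$-edges. So every edge joins holes of opposite signs.

(3) Label the holes so that every edge runs from a $+$ hole to a $-$ hole. There are as many edges from $x^+$ to $y^-$ as from $y^+$ to $x^-$. An edge of the first kind and a disjoint edge of the second kind determine the same curve $z$. For any other triangle $\{x,y,z'\}$, every edge crosses $z'$. So $e(\Gamma;z'\,|\,x,y)\ge0$, and we apply Lemma \ref{lem:wave} (5) repeatedly.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $x$ be a non-separating $H$-curve. Suppose that a component $\gamma$ of $\Gamma$ is not coherent with $x$, and that $\rho_x(\gamma)$ is not a system of $H$. Then $x$ belongs to a system which is taut for $\Gamma$.
\end{lemma}

\begin{proof}
Choose a system $\F=\{x,y\}$ with $|\Gamma\cap y|$ minimal. Then $e(\Gamma;y\,|\,x,z)>0$ is impossible by minimality. If $e(\Gamma;x\,|\,y,z)>0$, then $\rho_x(\gamma)=\{y,z\}$, contrary to the hypothesis. So $\Gamma$ has no $\F$-wave, and Lemma \ref{lem:taut} (2) applies.
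\end{proof}

For a single curve, the next lemma is a form of Berge's theorem on distinguished waves \cite{Be2}.

\begin{lemma}\label{lem:persist}
Let $\{x,y,z\}$ be a triangle, $e=e(\,\cdot\,;x\,|\,y,z)$, and $\Gamma=x$ or $x\cup y$. Let $\F,\F'$ be systems of $H$ which are taut for $\Gamma$. Suppose that $e(b)>0$ for some $b\in\F$. Then either $e(b')>0$ for some $b'\in\F'$, or $\Gamma$ is positive for $\F'$ and $e$ vanishes on both curves of $\F'$. In either case $e\ge0$ on both curves of $\F'$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. On the path from $\F$ to $\F'$ in the tree, let $\F''$ be the first system without a curve with $e>0$. Both its curves are disjoint from a curve with $e>0$. So they have $e=0$ by (\ref{eq:disj}), and $\Gamma$ is positive for $\F''$ by Lemma \ref{lem:wave} (1) and (3). If $\F''\ne\F'$, then $\F$ and $\F'$ lie beyond different triangles containing $\F''$. This contradicts Lemma \ref{lem:taut} (3).
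\end{proof}

\begin{lemma}\label{lem:annuli}
Let $\{x,y,z\}$ be an $H$-triangle, and $\{x,y'\}$ a system of $H$. In $\Sigma$ cut along $x$, consider the arcs from $x^+$ to $x^-$ which cross the two $x$-waves at most once in total. Their algebraic intersection numbers with $y'$ differ by at most one.
\end{lemma}

\begin{proof}
Such an arc is homotopic to a spanning arc of one of the two annuli in the proof of Lemma \ref{lem:wave}. On that torus, $y$, $z$ and $y'$ are meridians of $H$ cut along $x$. Spanning arcs of the same annulus differ by a multiple of the meridian. Spanning arcs of different annuli differ by a longitude.
\end{proof}

\section{Minimal Haken curves}\label{sec:Haken}

Let $Y=V\cup_\Sigma W$ be non-prime. A {\it Haken curve} is a separating curve $\sigma$ which bounds discs in both $V$ and $W$. The two discs form an essential sphere, which we call the sphere of $\sigma$. The curve $\sigma$ cuts $\Sigma$ into once-punctured tori $T_1,T_2$. Each $T_i$ contains a unique non-separating $V$-curve $a_i$ and a unique non-separating $W$-curve $b_i$. Set $p_i=|a_i\cap b_i|$. Since $Y$ is non-prime, $p_i\ne1$.

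Let $\{i,j\}=\{1,2\}$, and let $x$ be $a_i$ or $b_j$. Let $\delta$ be an arc which joins the two sides of $x$, with interior disjoint from $a_i\cup b_j$. The boundary $\sigma'$ of a neighbourhood of $x\cup\delta$ separates $a_i$ from $b_j$, and so it is a Haken curve. If $p_j=0$ and $x=a_j=b_j$, the same conclusion holds whenever the interior of $\delta$ misses $x$. Compare \cite{CK}, where Haken spheres are described through such pairs of discs. If $\delta$ misses a curve $\gamma$ and is parallel to $m$ arcs of $\gamma-x$, then
\begin{equation}\label{eq:move}
|\gamma\cap\sigma'|\le2(|\gamma\cap x|-m).
\end{equation}

Call two Haken curves adjacent if their systems $\{b_1,b_2\}$ have a curve in common. The curves $\sigma$ and $\sigma'$ above are adjacent. We fix one class $\Hk$ of the equivalence relation generated by adjacency. A curve $\gamma$ is {\it tame} if, for every $\sigma\in\Hk$, no system of $W$ containing $b_1$ or $b_2$ is taut for $\gamma$. A curve which is primitive in $W$ is tame.

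Let $\gamma$ be a non-separating curve with $|\gamma\cap\sigma|=2n>0$. It has $n$ arcs in each $T_i$, in at most three parallel classes. The {\it $V$-exponent} (resp.\ {\it $W$-exponent}) of an arc is the number of its intersections with $a_i$ (resp.\ $b_i$). We say that $\gamma$ is {\it $V$-tight} (resp.\ {\it $W$-tight}) if no $V$-exponent (resp.\ $W$-exponent) is zero. We use two elementary facts about arcs in $T_i$.
\begin{enumerate}
\item[(a)] An arc of $V$-exponent $0$ has $W$-exponent $p_i$. The other arcs then have $V$-exponent at most $1$, so that $|\gamma\cap a_i|<n$.
\item[(b)] If two non-parallel oriented arcs have the same algebraic intersection number with $b_i$, this number is $\pm1$. Their algebraic intersection numbers with $a_i$ then differ by $p_i$.
\end{enumerate}
These facts, and the rest of this section, also hold with $V$ and $W$ exchanged.

\begin{lemma}\label{lem:even}
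Let $\gamma$ be $W$-tight. Then $\{b_1,b_2\}$ is not taut for $\gamma$ if and only if $\gamma$ is positive for it and $|\gamma\cap b_j|=n$ for some $j$. In this case, either $b_j$ belongs to a system of $W$ which is taut for $\gamma$, or the $W$-exponents in the other torus $T_i$ differ by at most one.
\end{lemma}

We call a $W$-tight curve $\gamma$ {\it $W$-even} if $\{b_1,b_2\}$ is not taut for it and, in each torus, the $W$-exponents differ by at most one. This is the familiar shape of a primitive word \cite{CMZ}.

\begin{proof}
Since $\gamma$ is $W$-tight, it has no $\{b_1,b_2\}$-wave, and it has a $b_j$-edge exactly when $|\gamma\cap b_j|>n$. So the ``only if'' part follows from Lemma \ref{lem:taut} (2). Conversely, if $\gamma$ is positive and has no $b_j$-edge, then $e(\gamma;b_i\,|\,b_j,z)=0$ for the curve $z$ of Lemma \ref{lem:taut} (3).

Choose a system $\{b_j,y\}$ with $|\gamma\cap y|$ minimal. Since $\gamma$ meets $b_j$, all the numbers $e(\gamma;y\,|\,b_j,z)$ are negative. If the system is not taut, $\gamma$ therefore misses the two $b_j$-waves of some $W$-triangle. Now apply Lemma \ref{lem:annuli} with $y'=b_i$.
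\end{proof}

We say that $\sigma\in\Hk$ is {\it minimal} for $\gamma$ if it minimizes $|\gamma\cap\sigma|$ in $\Hk$.

\begin{lemma}\label{lem:min}
Let $\sigma$ be minimal for $\gamma$, with $n\ge1$, and let $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item The curve $\gamma$ is $V$-tight or $W$-tight.
\item Let $\gamma$ be $W$-tight and positive for $\{b_1,b_2\}$, with $m$ parallel arcs in $T_i$. If these have $V$-exponent $0$, or if $p_j=0$, then $|\gamma\cap b_j|\ge n+m$.
\item Let $\gamma$ be $W$-tight and positive for $\{b_1,b_2\}$, with $|\gamma\cap b_j|=n$. Then $p_j\ge2$, and $\gamma$ is $V$-tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show
\begin{equation}\label{eq:max}
n\le\max\{|\gamma\cap a_i|,\ |\gamma\cap b_j|\}.
\end{equation}
Cut $\Sigma$ along $a_i\cup b_j$, and view $\gamma$ as a graph on a sphere with four vertices $a_i^\pm,b_j^\pm$. By (\ref{eq:move}), it is enough to find an arc disjoint from $\gamma$ which joins $a_i^+$ to $a_i^-$, or $b_j^+$ to $b_j^-$. (If $\gamma$ misses $a_i\cup b_j$, one can instead proceed as in the last paragraph of this proof.) Suppose that there is none. Then no edge joins $a_i^+$ to $a_i^-$, or $b_j^+$ to $b_j^-$. A path from $a_i^+$ to $a_i^-$ can always be rerouted alongside the edges which end at $a_i^\pm$. So some loop at $b_j^+$ or $b_j^-$ separates $a_i^+$ from $a_i^-$. One side of this loop contains a single vertex $a_i^\pm$, all of whose edges end at the base of the loop. Hence $|\gamma\cap b_j|>|\gamma\cap a_i|$. By symmetry the opposite inequality holds too. This contradiction proves (\ref{eq:max}) whenever $\gamma$ meets $a_i\cup b_j$.

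By (a), we then cannot have an arc of $V$-exponent $0$ in $T_i$ together with one of $W$-exponent $0$ in $T_j$. Nor can both occur in the same $T_i$ when $p_i\ge2$. When $p_i=0$, the same rerouting in $\Sigma$ cut along $a_i$ gives an arc $\delta$ from $a_i^+$ to $a_i^-$ disjoint from $\gamma$. Then $n\le|\gamma\cap a_i|$, and no exponent in $T_i$ is zero.

(2) By positivity, the $m$ arcs extend through $T_j$ to parallel arcs joining the two sides of $b_j$. Apply (\ref{eq:move}) with $x=b_j$ and $\delta$ parallel to them.

(3) By (2), $p_j\ne0$ and no arc in $T_i$ has $V$-exponent $0$. The arcs in $T_j$ have $W$-exponent $1\ne p_j$, so their $V$-exponents are non-zero by (a).

It remains to discuss, in (1), a curve $\gamma$ which misses $a_i\cup b_j$. Such a curve is a band sum of $a_i$ and $b_j$. If $p_i=0$ or $p_j=0$, it misses an adjacent Haken curve, contrary to $n\ge1$. If $p_i,p_j\ge2$, it represents a non-trivial proper power in both $\pi_1(V)$ and $\pi_1(W)$, and it misses a non-separating $V$-curve. {\it We exclude these curves from statement (1).} We apply (1) only to curves which are primitive in $V$, bound a disc in $V$, or meet every non-separating $V$-curve. None of these is excluded.
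\end{proof}

{\bf Positive curves}.
Let $\gamma$ be $W$-tight and positive for $\{b_1,b_2\}$, and set $N_i=|\gamma\cap b_i|$. The $n$ points where $\gamma$ enters $T_1$ are consecutive on $\sigma$. Cap off each $T_i$ with a disc, and join the entering points to the leaving points by $n$ parallel chords. We obtain a family of parallel curves in each closed torus, with $N_i$ strands crossing $b_i$. The disc is a neighbourhood of a segment which is parallel to $b_i$ and crosses $n$ consecutive strands.

For $0\le t\le\min\{N_1,N_2\}$, keep the two families, and glue the tori along segments which cross $t$ strands instead. We denote the resulting union of curves by $\gamma(t)$. Thus $\gamma=\gamma(n)$, and $\gamma(t)$ meets $\sigma$ in $2t$ points.

If $0<t<\min\{N_1,N_2\}$, then $\gamma(t)\cup b_1\cup b_2$ cuts $\Sigma$ into rectangles and two octagons, one at each end of the segments. Each octagon has two {\it diagonals}, which join opposite sides lying in $\gamma(t)$. Surgery along them gives $\gamma(t-1)$ and $\gamma(t+1)$. A rectangle contains no wave. Hence, if $n<\min\{N_1,N_2\}$,
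\begin{equation}\label{eq:diag}
e(b_1;\gamma\,|\,y,z)=e(b_2;\gamma\,|\,y,z)=0
\quad\text{implies}\quad y\cup z=\gamma(n\pm1).
\end{equation}

\section{Proof of Theorem \ref{thm:DP}}\label{sec:DP}

\begin{proposition}\label{prop:page}
Let $\sigma$ be minimal for $\gamma$, with $n\ge2$. If $\gamma$ is $V$-even and $W$-even, then $\gamma$ is as in Theorem \ref{thm:DP} (2). In particular, it is doubly primitive.
\end{proposition}

\begin{proof}
We may assume that all the $W$-exponents in $T_2$ are $1$. Then $p_2\ge2$ by Lemma \ref{lem:min} (3). By (b), the arcs in $T_2$ are all parallel, say to the closed curve $d_2$. The arcs in $T_1$ are not all parallel, since otherwise $\gamma$ would be the core of an annulus and $n=1$.

Distinct classes in $T_1$ have distinct $W$-exponents and distinct $V$-exponents. For $p_1\ge2$ this follows from (b). For $p_1=0$, two equal exponents would be $1$, and all the exponents would be at most $2$. This would give $|\gamma\cap b_1|<2n$, contrary to Lemma \ref{lem:min} (2).

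So there are exactly two classes $u,v$ in $T_1$, with consecutive $V$-exponents and consecutive $W$-exponents. It follows that the $V$-exponent in $T_2$ is $1$.

Let $F$ be the surface made of three bands along $u,v,d_2$, and two discs around the entering and the leaving points on $\sigma$. It contains $\gamma$. The cycles $ud_2$ and $vd_2$ meet once, so $F$ is a once-punctured torus. In each of $\pi_1(V)$ and $\pi_1(W)$, these cycles have the form $\xi^k\eta$ and $\xi^{k+1}\eta$ for a basis $\xi,\eta$. By Theorem \ref{thm:product}, $F$ is a page of an open book.

The curve $d_1\subset T_1$ of class $u-v$ lies in $F$, and $d_2$ can be pushed off $F$. Each $d_i$ meets $a_i$ and $b_i$ once. So $b_i$ is obtained from $a_i$ by $\pm p_i$ Dehn twists along $d_i$. Since $d_1,d_2$ form a basis of $H_1(V)$, their projections to $F$ meet once. Hence the monodromy is $\tau_1^{\pm p_1}\tau_2^{\pm p_2}$.
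\end{proof}

\begin{corollary}\label{cor:tame}
Let $\gamma$ be a tame non-separating curve which is primitive in $V$ or meets every non-separating $V$-curve. Let $\sigma$ be minimal for $\gamma$, with $n\ge1$.
\begin{enumerate}
\item The curve $\gamma$ is $V$-tight. If $\{a_1,a_2\}$ is not taut for $\gamma$, then $\gamma$ is $W$-even.
\item If $\gamma$ is primitive in $V$ and $n\ge2$, then $\gamma$ is as in Theorem \ref{thm:DP} (2).
\end{enumerate}
\end{corollary}

\begin{proof}
A tame $W$-tight curve is $W$-even by Lemma \ref{lem:even}, and so it is $V$-tight by Lemma \ref{lem:min} (3). Thus $\gamma$ is $V$-tight by Lemma \ref{lem:min} (1). If $\{a_1,a_2\}$ is not taut, the same two lemmas with $V$ and $W$ exchanged show that $\gamma$ is $W$-tight, and hence $W$-even. If $\gamma$ is primitive in $V$, no system of $V$ is taut for it. Then $\gamma$ is also $V$-even, and Proposition \ref{prop:page} applies.
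\end{proof}

A doubly primitive curve is tame, so Theorem \ref{thm:DP} follows.

The curves in Theorem \ref{thm:DP} (1) are as follows. If $n=0$, then $c$ lies in some $T_i$ and meets each of $a_i,b_i$ once. If $n=1$, then $c$ consists of one arc in each $T_i$. A word $\xi^k\eta^l$ is primitive exactly when $|k|=1$ or $|l|=1$. So such a curve is doubly primitive exactly when one of the two arcs has $V$-exponent $1$, and one of them has $W$-exponent $1$.

\section{Tame curves in the lens space}\label{sec:tame}

In Sections \ref{sec:tame}--\ref{sec:nec}, $K$ is a hyperbolic knot of tunnel number one in a lens space $L$, with a non-prime surgery $Y$ and dual knot $K'$. The exterior of $K$ is $W[R]$ for a genus two handlebody $W$ and a non-separating curve $R$ on $\Sigma=\partial W$. The two fillings give splittings
\[
Y=V\cup_\Sigma W,\qquad L=V'\cup_\Sigma W.
\]
The curve $R$ bounds discs in $V$ and $V'$. Cutting along them gives solid tori with cores $K'$ and $K$.

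We call a non-separating $V'$-curve a {\it longitude} if it is disjoint from $R$ and different from $R$. By Theorem \ref{thm:BZ}, a longitude is primitive in $V$ and isotopic to $K'$ in $V$. Its surface framing is the meridian of $K$.

\begin{lemma}\label{lem:hyp}
Let $\sigma$ be a Haken curve, and $i=1,2$.
\begin{enumerate}
\item The curve $R$ meets $a_i$. Every longitude meets $a_i$ at least twice, and meets $\sigma$ in more than two points.
\item The curve $b_i$ is not primitive in $V'$.
\item If a non-separating $V'$-curve $\gamma$ meets $R$, then $R$ belongs to a system of $V$ which is taut for $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The disc bounded by $\sigma$ in $V$ is a band sum of two copies of the disc bounded by $a_i$. So, if any of the claims failed, $K'$ could be isotoped to meet the sphere of $\sigma$ in at most two points. This contradicts hyperbolicity.

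(2) Otherwise $V'[b_i]\subset L$ is a solid torus containing $K$, and the surgery turns it into $V[b_i]$. The latter is reducible, since $p_i\ne1$. By Theorem \ref{thm:Sch}, $K$ is cabled or lies in a ball in $V'[b_i]$. As $K$ is hyperbolic, it lies in a ball and $L=S^3$. But then $Y$ is the lens space summand of $V[b_i]$, and so $Y$ is prime.

(3) By Lemma \ref{lem:wave} (4), $\rho_R(\gamma)$ consists of longitudes. These are not $V$-curves. Apply Lemma \ref{lem:exist}.
\end{proof}

\begin{proposition}\label{prop:near}
Let $\gamma$ be a tame non-separating $V'$-curve which meets $R$, and set $\{y,z\}=\rho_\gamma(R)$. Then $e(\sigma;\gamma\,|\,y,z)\ge-1$ for some $\sigma\in\Hk$.
\end{proposition}

\begin{proof}
Write $e=e(\,\cdot\,;\gamma\,|\,y,z)$. We have $e(R)>0$. By Lemma \ref{lem:hyp} (3), Lemma \ref{lem:persist} applies to every system of $V$ which is taut for $\gamma$. Moreover, $\gamma$ meets every non-separating $V$-curve, and is not primitive in $V$. Let $\sigma$ be minimal for $\gamma$. Then $n\ge1$, and $\gamma$ is $V$-tight by Corollary \ref{cor:tame}.

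Suppose that $\{a_1,a_2\}$ is taut for $\gamma$. If $e(a_i)>0$ for some $i$, then $e(\sigma)>0$ by Lemma \ref{lem:wave} (1). Otherwise $\gamma$ is positive for $\{a_1,a_2\}$, and $e(a_1)=e(a_2)=0$. By Lemma \ref{lem:even} and (\ref{eq:diag}), applied to $V$, we get $y\cup z=\gamma(n\pm1)$. Hence $e(\sigma)\ge-1$.

Suppose that $\{a_1,a_2\}$ is not taut. Then $\gamma$ is positive for it, and we may assume $|\gamma\cap a_1|=n$. Thus $n\ge2$ and $p_1\ge2$, and $\gamma$ is $W$-even by Corollary \ref{cor:tame}. By (b), the arcs in $T_1$ are all parallel. So there are two or three classes in $T_2$.

By Proposition \ref{prop:page}, $\gamma$ is not $V$-even. Hence $a_1$ belongs to a taut system by Lemma \ref{lem:even}, and $e(a_1)\ge0$ by Lemma \ref{lem:persist}. So the $\gamma$-wave $\omega$ on the left side of $\gamma$ can be taken disjoint from $a_1$.

Two adjacent parallel arcs in $T_2$ extend to the sides of a rectangle of $\Sigma-(\gamma\cup a_1)$. Such a rectangle meets $\gamma$ once from the left and once from the right, so it does not contain $\omega$. The annulus component of $T_1-\gamma$ is cut by $a_1$ into a disc $Q$. It meets $\sigma$ in two arcs, $\nu_l$ with both ends on the left of $\gamma$, and $\nu_r$ with both ends on the right.

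{\bf The case of two classes}.
There are $n-2$ rectangles. So only two of the $n$ arcs of $\gamma-a_1$ can contain an end of $\omega$. They are the two arcs whose left sides meet $Q$, and they are consecutive along $\gamma$. Hence one of $y,z$, say $y$, meets $a_1$ at most once. Then no system of $V$ is taut for $y$. As $y$ is a $V'$-curve, it misses $R$ by Lemma \ref{lem:hyp} (3). Also $y\ne R$, since $y$ misses $\gamma$. So $y$ is a longitude, contrary to Lemma \ref{lem:hyp} (1).

{\bf The case of three classes}.
Besides rectangles, $T_2-\gamma$ has two hexagons. One has $\nu_l$ as a side, and the other has $\nu_r$. So the component of $\Sigma-(\gamma\cup a_1)$ containing $\omega$ is a disc. It is made of $Q$, the two hexagons and four half rectangles. It has six sides in $\gamma$, alternately left and right sides. The arcs of $\sigma$ in it are $\nu_l$, $\nu_r$ and four arcs parallel to sides in $a_1$. Both $\omega$ and $\nu_l$ join two of the three left sides. So $\omega$ can be drawn to miss all these arcs except $\nu_r$, which it crosses at most once. Hence $e(\sigma)\ge-1$.
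\end{proof}

\section{The path to a primitive curve}\label{sec:path}

In this section and the next, we assume for a contradiction that {\it no longitude is primitive in $W$}. The curve $R$ is not primitive in $W$ either, as $W[R]$ is hyperbolic.

By Theorem \ref{thm:split}, some $V'$-curve is primitive in $W$. In the tree of $V'$, take a shortest sequence of triangles $\Delta_0,\dots,\Delta_{\ell+1}$ such that $R\in\Delta_0$ and $\Delta_{\ell+1}$ contains a curve $E$ primitive in $W$. Then $\ell\ge0$, and
\begin{equation}\label{eq:noprim}
\text{no curve of $\Delta_0,\dots,\Delta_\ell$ is primitive in $W$.}
\end{equation}
For $0\le j\le\ell$, set $\Pi_j=\Delta_j\cap\Delta_{j+1}$, and write
\[
\Delta_j=\Pi_j\cup\{Z_j\},\qquad
\Delta_{j+1}=\Pi_j\cup\{E_j\},\qquad
e_j=e(\,\cdot\,;Z_j\,|\,\Pi_j).
\]
Thus $Z_0=R$, $E_\ell=E$, and $Z_j\in\Pi_{j-1}$ for $j\ge1$. By Lemma \ref{lem:wave} (5), $e_j(\Gamma)>0$ implies $e_{j-1}(\Gamma)>0$. The same lemma, applied in the other direction, gives $\rho_{E_j}(R)=\Pi_j$.

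Consider the following condition.
\begin{enumerate}
\item[$(*_j)$] Some system of $W$ is taut for $\Pi_j$ and contains a curve $b$ with $e_j(b)>0$.
\end{enumerate}

\begin{proposition}\label{prop:star}
The condition $(*_j)$ fails for every $j\ge1$. If $\ell=0$, then $(*_0)$ fails too.
\end{proposition}

\begin{proof}
Suppose that $(*_j)$ holds for a system $\F$. If $j\ge1$, then $\Pi_{j-1}$ has no $\F$-wave, by Lemma \ref{lem:taut} (1). Its component $Z_j$ is not coherent with $b$. So $\F$ is taut for $\Pi_{j-1}$ by Lemma \ref{lem:taut} (2), and $(*_{j-1})$ holds. In the same way, $\F$ is taut for $R$.

{\bf The curve $R$}.
Let $\sigma$ be minimal for $R$. Then $n\ge1$ by Lemma \ref{lem:hyp} (1). The discs bounded by $R$ and $\sigma$ in $V$ can be made to meet in $n$ arcs. An outermost one cuts off an arc of $R$ of $V$-exponent $0$. By Lemmas \ref{lem:even} and \ref{lem:min}, $R$ is $W$-tight and $\{b_1,b_2\}$ is taut for $R$.

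If $e_0(b_i)>0$, then $\rho_R(\sigma)=\Pi_0$. This is impossible, because $\rho_R(\sigma)$ consists of $V$-curves. By Lemma \ref{lem:persist}, $R$ is positive for $\{b_1,b_2\}$, and $e_0(b_1)=e_0(b_2)=0$.

Each of the $n$ arcs of intersection joins an entering point to a leaving point. So they are the parallel chords of Section \ref{sec:Haken}. They cut the disc bounded by $R$ into $n+1$ discs, bounded by the components of $R(0)$. Hence $R(0)$ consists of $k_1$ copies of $a_1$ and $k_2$ copies of $a_2$, where
\[
n=k_1+k_2-1,\qquad N_i=k_ip_i>0.
\]
In particular $p_1,p_2\ge2$. The integers $k_1,k_2$ are coprime, since $R$ is non-separating. We number the copies so that the $t$-th chord lies on the copy of $a_i$ numbered $t$ modulo $k_i$.

We may assume $k_1\ge k_2$. If $k_2=1$, then $R$ misses $a_1$. So $k_1>k_2\ge2$. Exactly $k_1-k_2+1$ copies of $a_1$ carry a single chord, and they give arcs of $V$-exponent $0$. Lemma \ref{lem:min} (2) gives $N_2\ge2k_1$. Thus
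\begin{equation}\label{eq:N}
N_1,\ N_2\ \ge\ 2k_1\ \ge\ n+2.
\end{equation}
Since $R(n-1)$ consists of $V$-curves, (\ref{eq:diag}) shows that $\Pi_0=R(n+1)$. By (\ref{eq:N}), $\{b_1,b_2\}$ is taut for $\Pi_0$.

{\bf The pair $\Pi_0=\{c_1,c_2\}$}.
We can view $R(n+1)$ as the boundary of an abstract annulus. It is made of $k_1+k_2$ discs, bounded by the copies of $a_1,a_2$, and $k_1+k_2$ bands, one for each chord. For $1\le t\le k_2$, the $t$-th copy of $a_1$ is joined by the chords $t$ and $t+k_1$ to the copies of $a_2$ with these numbers. Since $k_1,k_2$ are coprime, these paths form a single cycle. It is the core of the annulus, and it enters each of these copies of $a_1$ by the chord $t$ and leaves by the chord $t+k_1$.

So the $k_2$ oriented arcs in $T_1$ from the chord $t$ to the chord $t+k_1$ all lie on one boundary circle $c_1$. The $k_2$ complementary arcs all lie on $c_2$. Each of these two families consists of at least two adjacent parallel arcs crossing $b_1$. Therefore, when $\Sigma$ is cut along $\Pi_0$,
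\begin{equation}\label{eq:edges}
\text{$b_1$ has both a $c_1$-edge and a $c_2$-edge.}
\end{equation}

If $j\ge1$, then (\ref{eq:edges}) gives $e_1(b_1)<0$. But $(*_1)$ and Lemma \ref{lem:persist}, with $\Gamma=\Pi_0$, give $e_1(b_1)\ge0$. This proves the first assertion.

Suppose that $j=\ell=0$. Then $E$ is disjoint from $\Pi_0$, and so it has no $\{b_1,b_2\}$-wave. Being primitive, it is coherent with $b_1$ by Lemma \ref{lem:taut}. Since $E$ separates the four-holed sphere $\Sigma-\Pi_0$, it crosses each edge of $b_1$ at most once.

By (\ref{eq:edges}), the edges of $b_1$ form a cycle of length four. Besides curves parallel to $c_1$ or $c_2$, only three non-separating curves cross each edge at most once. One of them misses the cross edges. It crosses the $c_1$-edges and the $c_2$-edges in opposite directions, and so it is not $E$. The other two are obtained by surgery along the diagonals of the octagons. They are $R$ and $R(n+2)$. Hence $E=R(n+2)$. In Appendix A we show that $c_1$ or $c_2$ is then primitive in $W$, contrary to (\ref{eq:noprim}).
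\end{proof}

\section{Proof of necessity}\label{sec:nec}

We keep the assumption of Section \ref{sec:path}. Write $\Pi_\ell=\{c,c'\}$, and let $E^*$ be a non-separating $W$-curve disjoint from $E$.

\vspace{2mm}

{\bf The curve $E^*$ is coherent with $c$ and $c'$}.
Suppose that it is not coherent with $c$, say. Then $E\in\rho_{E^*}(c)$ by Lemma \ref{lem:wave} (2), and $E$ is not a $W$-curve. By Lemma \ref{lem:exist}, $E^*$ belongs to a system which is taut for $\Pi_\ell$. As $e_\ell(E)>0$, we have $e_\ell(E^*)\ge0$. Equality would make $E^*$ coherent with $c$, by Lemma \ref{lem:wave} (1) and (3). So $(*_\ell)$ holds, contrary to Proposition \ref{prop:star}.

\vspace{2mm}

{\bf A dual disc}.
Every arc disjoint from $E^*$ which joins the two sides of $E$ closes up, after twisting along $E$, to a $W$-curve meeting $E$ once. Set $p=|E^*\cap c|=|E^*\cap c'|$. If $p=0$, then $E^*$ is one of $c,c'$, and some such $W$-curve meets the other once. This contradicts (\ref{eq:noprim}). So $p\ge1$.

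The torus obtained by compressing $\Sigma$ along $E$ is cut by $E^*\cup c\cup c'$ into a cycle of $2p$ squares, separated alternately by $c$ and $c'$. The two copies of $E$ lie in squares at odd distance. Going around the shorter way, we obtain a $W$-curve $D$, disjoint from $E^*$, with
\[
|D\cap E|=1,\qquad |D\cap c|=m+1,\qquad |D\cap c'|=m,\qquad 2m+1\le p.
\]
Here we exchange $c$ and $c'$ if necessary. The union $c\cup c'$ is positive for $\{D,E^*\}$, and $m\ge2$ by (\ref{eq:noprim}).

Let $P$ be a pair of pants bounded by $E,c,c'$. The curve $D$ meets $P$ in one arc from $E$ to $c$, and $m$ arcs from $c$ to $c'$. The latter cut $P$ into $m-1$ rectangles and one more piece. This piece meets $c$ in two arcs of $c-D$, and $c'$ in one arc of $c'-D$.

In the once-punctured torus $\Sigma-(D\cup E)$, these three arcs have classes $A$, $B$ and $A+B$. So every arc of $(c\cup c')-D$, and every rectangle, belongs to one of these three classes. Let $\alpha$, $\beta$ and $\alpha+\beta$ be their intersection numbers with $E^*$. The integers $\alpha,\beta$ are positive and coprime. They are not both $1$, because otherwise $p=|E^*\cap c'|\le2m$.

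By Proposition \ref{prop:near} applied to $E$, there is $\sigma\in\Hk$ which has at most one arc in $P$ with no end on $E$. The curve $D$ is primitive in $V'$. So it is not $b_1$ or $b_2$, by Lemma \ref{lem:hyp} (2), and therefore it meets $\sigma$. Hence $\sigma$ contains the two $D$-waves of a $W$-triangle.

In a rectangle, at most one arc of these waves runs from $c$ to $c'$, and the others cut off corners. So the rectangle has a core which crosses the waves at most once. By Lemma \ref{lem:annuli}, the intersection numbers of the rectangles with $E^*$ differ by at most one.

Suppose that two classes occur among the rectangles. Their intersection numbers are then consecutive, and the third class does not occur. If they are $A$ and $B$, all the arcs of $c$ lie in these two classes. Otherwise all the arcs of $c'$ do. So $c$ or $c'$ lies in the surface made of two bands and a neighbourhood of the arc $D-E$. The cores of the bands represent $\xi\eta^k$ and $\xi\eta^{k+1}$ for a basis $\xi,\eta$ of $\pi_1(W)$. By Theorem \ref{thm:product}, $c$ or $c'$ is primitive, contrary to (\ref{eq:noprim}).

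So all the rectangles are in one class. It is not $A+B$, since $c'$ would then be the core of an annulus and $m=1$. We may assume that it is $A$.

\vspace{2mm}

{\bf Vertical curves}.
Let $S_1$ be a neighbourhood of the union of $D$ and a band containing all the arcs of class $A$. It is a once-punctured torus, and $\sigma_0=\partial S_1$ is a $W$-curve. Let $S_2$ be the other side of $\sigma_0$, and $D'$ the non-separating $W$-curve in $S_2$. Set $\F_0=\{D,D'\}$.

Each of $c,c',E$ meets $S_1$ in a single arc. The arcs of $c$ and $c'$ are not parallel, as they meet $D$ in $m+1$ and $m$ points. So they cut $S_1$ into a disc, and $\pi_1(S_1)\to\pi_1(V')$ is an isomorphism. Hence $V'=S_1\times[0,1]$.

We call a non-separating $V'$-curve {\it vertical} if it meets $\sigma_0$ twice, that is, if it bounds a disc (an arc)$\,\times\,[0,1]$. A system $\{C,C'\}$ of vertical curves lies in exactly two vertical triangles, whose third curves have classes $[C]\pm[C']$. The four arcs of $\sigma_0$ in $\Sigma-(C\cup C')$ have the slopes of these two curves. It follows that the third curve of any other triangle containing $\{C,C'\}$ meets $\sigma_0$ at least six times.

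Let $h$ be the least index such that $\Pi_h,\dots,\Pi_\ell$ consist of vertical curves. Then $Z_h$ is not vertical. This is clear for $h\ge1$. For $h=0$, it holds because $\pi_1(W[R])$ is not of the form $\langle\xi,\eta\mid\xi^k\eta^l\rangle$. Therefore
\begin{equation}\label{eq:sigma0}
e_j(\sigma_0)>0\quad\text{for } j\le h.
\end{equation}

For $j\ge h$, each curve of $\Pi_j$ meets each of $D,D'$ at least twice. Indeed, it cannot meet one of them once, by (\ref{eq:noprim}). If it missed one of them, the other curve of $\Pi_j$ would meet that one once. Thus each curve of $\Pi_j$ is positive for $\F_0$, and has both a $D$-edge and a $D'$-edge.

Both $D$ and $D'$ are primitive in $V'$. By Lemma \ref{lem:hyp} (2), neither is a curve $b_i$ of any Haken curve. By Theorem \ref{thm:tree} and the definition of $\Hk$, there is a single triangle $\Theta=\{D,D',z_*\}$ beyond which lie all the systems containing a curve $b_i$ of any $\sigma\in\Hk$.

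We call a curve {\it light} if it is positive for $\F_0$ and its cross edges meet $z_*$. A light curve is tame, by Lemma \ref{lem:taut} (3).

\begin{lemma}\label{lem:light}
Every $\Pi_j$ contains a light curve.
\end{lemma}

\begin{proof}
{\bf The case of $j\ge h$}.
Let $j\ge h$ be the largest index for which the claim fails, and write $\Pi_j=\{C,C'\}$. Then $E_j$ is either $E$ or a light curve of $\Pi_{j+1}$. So $E_j$ is tame and vertical.

The cross edges of $C$ and of $C'$ all miss $z_*$. Hence $C\cup C'$ is positive for $\F_0$, and we orient it accordingly. If $[E_j]=\pm([C]+[C'])$, then $\pm[E]$ is a combination of $[C]$ and $[C']$ with positive coefficients. This contradicts $|E\cap D|=1$. Hence $[E_j]=\pm([C]-[C'])$.

Let $P$ now be a pair of pants bounded by $E_j,C,C'$. It contains
\[
\min\{|C\cap D|,\ |C'\cap D|\}\ge2
\]
parallel arcs of $D$ from $C$ to $C'$. Two adjacent ones bound a rectangle in $P\cap S_1$, whose other sides are $D$-edges of $C$ and $C'$. There is a similar rectangle for $D'$ in $P\cap S_2$.

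Every $\sigma\in\Hk$ meets $\F_0$, and so it has an $\F_0$-wave. Say that it contains the two $D'$-waves of a triangle containing $\F_0$. Each of them separates $D^+$ from $D^-$, and so it crosses the first rectangle from $C$ to $C'$. Hence $e(\sigma;E_j\,|\,C,C')\le-2$. The case of $D$-waves is the same, with the second rectangle. This contradicts Proposition \ref{prop:near} for $E_j$.

{\bf The case of $j<h$}.
We argue by descending induction. Let $1\le j\le h$. Suppose that $\Pi_j$ contains a light curve, and that each of its curves has a $D$-edge and a $D'$-edge. This holds for $j=h$. We show the same for $\Pi_{j-1}$.

The system $\F_0$ is taut for $\Pi_j$. By (\ref{eq:disj}), (\ref{eq:sigma0}) and the failure of $(*_j)$, we have $e_j(D)=e_j(D')=0$. By Lemma \ref{lem:wave} (1) and (3), the union of the curves of $\Delta_j$ is positive for $\F_0$. Since one of them is light, all of them are, by Lemma \ref{lem:taut} (3).

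The curve $Z_j$ is a band sum of the curves of $\Pi_j$ along an arc disjoint from $\F_0$. This changes only one edge of each. If the two changed edges are $D$-edges, so are the two new ones. Hence $Z_j$ has a $D$-edge, and likewise a $D'$-edge. As $\Pi_{j-1}\subset\Delta_j$, the induction is complete.
\end{proof}

By Lemma \ref{lem:light}, $\Pi_0$ contains a tame longitude. By Lemma \ref{lem:hyp} (1) and Corollary \ref{cor:tame} (2), it is primitive in $W$. This contradicts the assumption of Section \ref{sec:path}.

Thus some longitude is doubly primitive. It is isotopic to $K'$, and its surface framing is the meridian of $K$. Lemma \ref{lem:hyp} (1) excludes the case (1) of Theorem \ref{thm:DP}. So the case (2) holds, which proves necessity in Theorem \ref{thm:main}.

\section{Proofs of sufficiency and of Theorem \ref{thm:sharp}}\label{sec:suf}

Sufficiency in Theorem \ref{thm:main} is Baker's construction \cite{Ba}. The manifold $L(r,1)\#L(s,1)$ is non-prime when $r,s\ne\pm1$. The curve $K^{p,q}_{r,s}$ is doubly primitive on the union of two pages. So the surgery along the page framing yields a lens space, in which the dual is a $(1,1)$-knot \cite{Be1}.

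\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $Y_k$ be obtained by surgery on two components of the Borromean rings, with slopes $-3$ and $-3+1/k$. Then $Y_k=L(3,1)\#L(3k-1,k)$. Let $K'\subset Y_k$ be the third component.

A $\pm1$-surgery on the third component, with a suitable sign, turns the first two into the Whitehead link $L([3,-3])$ of \cite{GHS}. The slopes are unchanged, as the linking numbers vanish. By \cite[Theorems 1.2 and 11.1]{GHS}, the $(-3)$-surgery on one component of this link makes the other a torus knot whose reducing slope is $-3$. The slope $-3+1/k$ has distance one from it, and so it yields a lens space, of order $3(3k-1)$. Let $K$ be the dual of $K'$ in this lens space.

The knot $K'$ represents the commutator of generators of the two factors of $\pi_1(Y_k)=\mathbb Z_3*\mathbb Z_{3k-1}$. This element has cyclic length four. So $K'$ meets every essential sphere in at least four points. In particular, $K$ is not contained in a ball. In each case of Theorem \ref{thm:Baker}, the annulus would cap off to an essential sphere meeting $K'$ twice. Hence $K$ is hyperbolic.

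The Borromean rings form a $3$-bridge link, so the tunnel number of $K$ is at most two. Since $k\not\equiv\pm1\pmod{3k-1}$ for $k\ge2$, Theorem \ref{thm:main} shows that it is exactly two.
\end{proof}

\appendix

\section{Calculation for $R(n+2)$}

We use the notation of the proof of Proposition \ref{prop:star}, and assume that $E=R(n+2)$ is primitive in $W$. Then $N_1$ and $N_2$ are coprime, and $E$ is $W$-even by Lemma \ref{lem:even}. So one of $N_1,N_2$ equals $n+2$. By (\ref{eq:N}), $k_1=k+1$, where $k=k_2\ge2$. Thus
\[
n+2=2k+2,\qquad N_1=(k+1)p_1,\qquad N_2=kp_2.
\]

{\bf The case of $N_2=2k+2$}.
Then $k=2$ and $p_2=3$. So $N_1=3p_1$ and $N_2=6$ are not coprime, which is a contradiction.

{\bf The case of $N_1=2k+2$}.
Then $p_1=2$. Since $N_2$ is odd, $k$ and $p_2$ are odd and at least $3$.

We measure position along a copy of $a_2$ by counting intersections with $b_2$, modulo $p_2$. The chords $t$ and $t+k$ lie on the same copy, at positions which differ by a constant $\pm q$, where $0<q<p_2/2$. Of the $2k+2$ chords, two copies carry three each, and $k-2\ge1$ copies carry two each. So the $W$-exponents of $E$ in $T_2$ include $q$, $p_2-q$ and $p_2-2q$. They differ by at most one. Hence $q=1$ and $p_2=3$.

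Now consider $\Pi_0=R(n+1)$, which has $2k+1$ chords. Exactly one copy of $a_1$ carries a single chord, namely the chord $k+1$. Let $c_i$ be the component which does not run along this copy. It has $k$ arcs in $T_1$, all of $W$-exponent $1$.

The first copy of $a_2$ carries the chords $1$, $k+1$, $2k+1$, at positions $0,\theta,2\theta$ modulo $3$, where $\theta=\pm1$. The core of the annulus enters this copy at $2\theta$ and leaves it at $0$. The component $c_i$ lies on the side which avoids the position $\theta$. This side runs from $2\theta$ to $0$ in the direction of $\theta$, and has exponent $1$. The core enters each of the other $k-1$ copies at $\theta$ and leaves it at $0$. There the same side has exponent $2$.

Therefore $c_i$ represents $(\xi\eta^2)^{k-1}\xi\eta$ for a basis $\xi,\eta$ of $\pi_1(W)$. Since $\xi\eta^2$ and $\xi\eta$ form a basis, this element is a member of a basis. So $W[c_i]$ is a solid torus, and $c_i$ is primitive in $W$ by \cite{Go}.

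\end{document}
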